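\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\B{\mathbb B}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\HT{(\mathcal{HT})}
\def\L{\mathscr L}
\def\Sch{\mathscr S}
\def\RR{\mathcal R}
\def\Dom{\mathcal D}
\def\eps{\varepsilon}
\def\st{;\;}
\DeclareMathOperator{\op}{op}

\begin{document}

\title[Sharp conditions for maximal regularity and $H^\infty$--calculus]{$\RR$-boundedness, maximal regularity, and $H^\infty$--calculus for elliptic operators with operator valued coefficients: necessary and sufficient conditions}
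\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a smooth parameter-elliptic operator on a bundle of Banach spaces has an $\RR$-bounded resolvent in $L_p$ if and only if the fibre satisfies Stein's inequality for conditional expectations. A bounded $H^\infty$--calculus, and in the parabolic case maximal regularity, are equivalent to the fibre being of class $\HT$. This holds on manifolds of bounded geometry, and in particular for scattering operators, where Denk and Krainer assumed class $\HT$ and property $(\alpha)$. The characterization of maximal regularity extends to uniformly continuous coefficients. For the $H^\infty$--calculus we determine the admissible moduli of continuity exactly, in terms of type and cotype. In $L_2$ with Hilbert space fibres the condition is $\omega(h)=O(1/\log\log(1/h))$.
\end{abstract}

\maketitle

\section{Introduction}

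\noindent
The solvability of a parabolic equation with operator valued coefficients depends on the principal symbol, on the Banach space in which the coefficients act, and on the smoothness of the coefficients. We ask what has to be assumed about each of them. The basic solvability property is the following.

\begin{definition}\label{MRdef}
Let $A$ be closed and densely defined in a Banach space $Z$, and let $1<p<\infty$. Then $A$ has \emph{maximal regularity} if for each $f\in L_p(\R_+,Z)$ the problem $u'-Au=f$, $u(0)=0$, has exactly one solution in $W^1_p(\R_+,Z)\cap L_p(\R_+,\Dom(A))$.
\end{definition}

\noindent
In spaces of class $\HT$, that is, UMD spaces, Weis \cite{Weis} characterized this property by the $\RR$-boundedness of $\lambda(\lambda-A)^{-1}$ in the right half-plane. A bounded $H^\infty$--calculus of suitable angle is a stronger property in such spaces \cite{KW}.

Denk and Krainer \cite[Theorem 5.5, Corollary 5.7]{DK} established the $\RR$-boundedness of the resolvent, and thereby maximal regularity, for parameter-elliptic scattering operators with smooth coefficients. Their operators act on a bundle whose fibre $X$ is of class $\HT$ and has Pisier's property $(\alpha)$. Cylindrical ends are treated in \cite{Krainer}, and bundles of finite rank over uniformly regular manifolds in \cite{Amann}.

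In Euclidean space it is known that $(\alpha)$ can be avoided. For $X$ of class $\HT$, Denk, Hieber, and Pr\"uss \cite{DHP} obtain maximal regularity if the leading coefficients are continuous and converge at infinity. Denk, Dore, Hieber, Pr\"uss, and Venni \cite{DDHPV} obtain a bounded $H^\infty$--calculus for H\"older continuous leading coefficients. For $\dim X<\infty$ uniform continuity suffices for the calculus, by a theorem of Duong and Simonett \cite{DS} which improves on \cite{AHS}.

Necessary conditions on $X$ are known for special scalar operators. The Laplacian on $L_p(\R^d,X)$ has a bounded $H^\infty$--calculus, or maximal regularity, precisely when $X$ is of class $\HT$ \cite[Theorem 10.2.25, Remark 10.2.26, Theorem 17.4.1]{HNVW}. Van Neerven recently showed that its $\RR$-sectoriality is equivalent to the Stein property of $X$ \cite{vN1}, and that this property is strictly weaker than $\HT$ \cite{vN2}.

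We show in Theorem \ref{Main} that for \emph{each} smooth parameter-elliptic operator of positive order with operator valued coefficients, on any manifold of bounded geometry, the following holds in $L_p$ up to a spectral shift:
\begin{align*}
\text{$\RR$-bounded resolvent}&\iff X\text{ has the Stein property},\\
\text{bounded $H^\infty$--calculus}&\iff X\text{ is of class }\HT,\\
\text{$\RR$-bounded $H^\infty$--calculus}&\iff X\text{ is of class $\HT$ and has }(\alpha).
\end{align*}
Corollary \ref{Scatt} gives the theorem of \cite{DK} on the whole Sobolev scale, without $(\alpha)$ and with an $H^\infty$--calculus. By Theorem \ref{MRcont}, an operator of order $\mu$ with uniformly continuous leading coefficients and domain $W^\mu_p$ has maximal regularity, up to a shift, if and only if $X$ is of class $\HT$ and the operator is parameter-elliptic in the right half-plane.

It remains to ask whether uniform continuity also suffices for the $H^\infty$--calculus, as it does for finite systems. It does not, even in Hilbert space, but H\"older continuity is far more than is needed. Theorem \ref{Sharp} identifies all admissible moduli of continuity. For the moduli $(\log\log\frac1h)^{-\beta}$ it says that $\beta>1$ suffices for every $X$ of class $\HT$, that $\beta=1$ suffices in $L_2$ with Hilbert fibres but not in general, and that $\beta<1$ fails already for Hilbert fibres. This sharpness refers to the class of all fibres with given type and cotype, not to each single fibre.

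Section \ref{Prel} fixes notation. Section \ref{Pert} contains an abstract perturbation theorem, which rests on the logarithmic bound for triangular truncation \cite{KP}. In Section \ref{Psi} we estimate pseudodifferential families by averaging dyadic conditional expectations; multiplier theorems are not available under the Stein property alone. Smooth operators are studied in Section \ref{Smooth}, where the necessity proofs adapt the transference method of Bourgain \cite{Bourgain}, see also \cite{GMS}. Continuous coefficients are the subject of Section \ref{Rough}. The counterexample given there realizes by a differential operator the mechanism behind the abstract example of McIntosh and Yagi \cite{MY}. A related phenomenon for matrix valued paraproducts was found by Mei \cite{Mei}.

\section{Preliminaries on $\RR$-boundedness and the $H^\infty$--calculus}\label{Prel}

\noindent
Banach spaces are complex and nonzero, $1<p<\infty$ is fixed, and $\eps_j$, $\eps_j'$ denote independent random signs.

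\begin{definition}
The \emph{$\RR$-bound} of a set $\mathcal T\subset\L(Z)$ is the least $C\le\infty$ such that
$\E\|\sum\eps_jT_jz_j\|^p\le C^p\,\E\|\sum\eps_jz_j\|^p$
for all finite families $T_j\in\mathcal T$, $z_j\in Z$. The set is \emph{$\RR$-bounded} if $C<\infty$.

A space $X$ has the \emph{Stein property} if the conditional expectations of every finite filtration on a probability space $\Omega$ are $\RR$-bounded on $L_p(\Omega,X)$, with a bound independent of the filtration. It has \emph{property $(\alpha)$} if changing the signs of the vectors $x_{ij}\in X$ changes $\E\|\sum\eps_i\eps'_jx_{ij}\|^p$ by at most a fixed factor.
\end{definition}

\begin{remark}\label{Facts}
We use the following known facts. Unless another source is given they are in \cite{HNVW}, where type and cotype are also discussed.
\begin{enumerate}[i)]
\item $\RR$-bounds are submultiplicative, and subadditive under sums and unions. Passing to the strongly closed absolutely convex hull at most doubles them. By Kahane's contraction principle, the multiplications by scalar functions of modulus at most $1$ have $\RR$-bound at most $2$ on $L_p(\Omega,X)$. Smooth operator functions have $\RR$-bounded range on compact sets \cite[Corollary 2.14]{DK}.
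\item Let $\E_j$ be the conditional expectation on $L_p(\T^n,X)$ with respect to the first $j$ variables. The space $X$ is of class $\HT$ if and only if the operators $\sum_j\pm(\E_j-\E_{j-1})$ are bounded uniformly in $n$ and the signs. It has the Stein property if and only if $\{\E_0,\dots,\E_n\}$ is $\RR$-bounded uniformly in $n$. Indeed, both properties can be tested on the filtration generated by the independent signs $\operatorname{sgn}\sin\zeta_j$, $\zeta\in\T^n$, and neither depends on $p$; for the Stein property see \cite[Theorems 3.1, 3.2]{vN1}. Class $\HT$ implies the Stein property, reflexivity, nontrivial type, and finite cotype. Class $\HT$, the Stein property, and $(\alpha)$ each pass from $X$ to $L_p(\Omega,X)$.
\item If $X$ is of class $\HT$, then $m\in C^d(\R^d\setminus\{0\},\L(X))$ is a Fourier multiplier on $L_p(\R^d,X)$ with norm at most a constant times the $\RR$-bound of $\{|\xi|^{|\beta|}\partial^\beta m(\xi)\st\xi\ne0,\ |\beta|\le d\}$. Property $(\alpha)$ is not needed here.
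\item In every Banach space, maximal regularity is independent of $p$ and implies that $\lambda-A$ is invertible for $\Re\lambda\ge0$, with $\|u\|_{\Dom(A)}+|\lambda|\|u\|\le C\|(\lambda-A)u\|$. In a space of class $\HT$, maximal regularity holds if $\lambda-A$ is invertible and $\lambda(\lambda-A)^{-1}$ is $\RR$-bounded for $\Re\lambda\ge0$ \cite{Weis}.
\end{enumerate}
\end{remark}

For $0\le\vartheta<\pi$ put $\Lambda_\vartheta=\{\lambda\st|\arg\lambda|\le\vartheta\}\cup\{0\}$. After a rotation every proper closed sector has this form.

\begin{definition}
We say that $A$ \emph{admits a bounded $H^\infty$--calculus with respect to $\Lambda_\vartheta$} if there are $\gamma\in\R$ and $\phi<\pi-\vartheta$ such that $\gamma-A$ is invertible and sectorial of angle less than $\phi$, and the operators $f(\gamma-A)$, with $f$ holomorphic and $|f|\le1$ on $\{|\arg z|<\phi\}$, form a bounded set. If this set is $\RR$-bounded, the calculus is called \emph{$\RR$-bounded}.
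\end{definition}

By the convergence lemma, boundedness need only be checked for $f$ with polynomial decay at $0$ and $\infty$. With an operator $A$ we associate
$$
S(\lambda)=\lambda(\lambda-A)^{-1},\qquad U(\lambda)=\lambda S'(\lambda)=S(\lambda)-S(\lambda)^2,
$$
and we write $U_\theta(t)=U(e^{t+i\theta})$. The \emph{semivariation} of a piecewise continuous operator function $F$ on an interval $I$ is
$$
[F]_I=\sup\Bigl\{\Bigl\|\int_Im(t)F(t)\,dt\Bigr\|\st m\text{ scalar, compactly supported, }\|m\|_\infty\le1\Bigr\}.
$$
The next lemma is a version of the weak quadratic criterion in \cite{CDMY}.

\begin{lemma}\label{Criterion}
Let $A$ be densely defined and $0<\vartheta<\pi$. Assume that $\Lambda_\vartheta$ lies in the resolvent set of $A$, that $S$ is bounded there, and that $\sup_{|\theta|\le\vartheta}[U_\theta]_{[t_0,\infty)}<\infty$ for some $t_0$. Then $A$ admits a bounded $H^\infty$--calculus with respect to $\Lambda_{\vartheta_0}$ for all $\vartheta_0<\vartheta$.
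\end{lemma}
\begin{proof}
Since $A$ is invertible, $U(\lambda)=O(|\lambda|)$ near $0$. Hence $\sup_{|\theta|\le\vartheta}[U_\theta]_\R<\infty$. Let $\phi>\pi-\vartheta$, let $f$ be as above with polynomial decay, and put $f_\pm(t)=f(-e^{t\pm i\vartheta})$ and $S_\pm(t)=S(e^{t\pm i\vartheta})$. The function
$g(t)=-i\int_\vartheta^{2\pi-\vartheta}f(-e^{t+i\theta})\,d\theta$
satisfies $|g|\le2\pi$, $g(\pm\infty)=0$, and $g'=f_+-f_-$. Up to a sign, $2\pi i f(-A)$ equals
$$
\int_\R\bigl(f_+(S_+-S_-)+g'S_-\bigr)\,dt
=i\int_{-\vartheta}^{\vartheta}\int_\R f_+U_\theta\,dt\,d\theta-\int_\R gU_{-\vartheta}\,dt,
$$
and the right side is bounded independently of $f$.
\end{proof}

\section{A perturbation theorem for the $H^\infty$--calculus}\label{Pert}

\noindent
We begin with the dyadic bound for triangular sums, cf.\ \cite{KP}.

\begin{lemma}\label{Triangle}
Let $x_1,\dots,x_n\in Z$, $y_1,\dots,y_n\in Z^*$, and $B\in\L(Z)$. Suppose that $\|\sum m_ix_i\|\le\alpha$ and $\|\sum m_iy_i\|\le\beta$ whenever $|m_i|\le1$. Then the sum of $\langle Bx_i,y_j\rangle$ over $i\le j$, and likewise the sum over $i>j$, has modulus at most $C\log(2n)\|B\|\alpha\beta$.
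\end{lemma}
\begin{proof}
The set $\{i<j\}$ is the disjoint union of the products $K^-\times K^+$, where $K^-$ and $K^+$ are the two halves of a dyadic interval $K$ of indices. The intervals of one generation contribute
$$
\E\Bigl\langle B\sum_K\eps_K\sum_{i\in K^-}x_i,\ \sum_K\eps_K\sum_{j\in K^+}y_j\Bigr\rangle,
$$
which has modulus at most $\|B\|\alpha\beta$. There are $\lceil\log_2n\rceil$ generations. The diagonal and the set $\{i>j\}$ are treated in the same way.
\end{proof}

From now on let
\begin{equation}\label{Exponents}
N_k=2^{2^k},\qquad 1<q_0\le2\le q_1<\infty,\qquad \frac1r=\frac1{q_0}-\frac1{q_1}.
\end{equation}
Thus $1<r\le\infty$, and $r=\infty$ only if $q_0=q_1=2$.

\begin{theorem}\label{Abstract}
Let $Z$ have type $q_0$ and cotype $q_1$, let $\Dom\hookrightarrow Z$ be a densely embedded Banach space, and let $0<\vartheta<\pi$. Let $A$ and $A_k$, $k\ge k_0$, belong to $\L(\Dom,Z)$. Assume that $(\lambda-A)^{-1}$ and $(\lambda-A_k)^{-1}$ exist and are uniformly bounded in $\L(Z,\Dom)$ for $\lambda\in\Lambda_\vartheta$. Let $S_k$ and $U_k$ be associated with $A_k$, fix $c\ge1$, and put $I_k=[cN_k,cN_{k+1})$. Suppose that
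\begin{enumerate}[i)]
\item the numbers $e_k=\|A-A_k\|_{\L(\Dom,Z)}$ satisfy $(2^ke_k)_k\in\ell_r$;
\item the functions $V_\theta$ defined by $V_\theta(t)=U_k(e^{t+i\theta})$ for $t\in I_k$ have semivariation at most $K_0$ on $[cN_{k_0},\infty)$, for $|\theta|\le\vartheta$.
\end{enumerate}
Then $A$ admits a bounded $H^\infty$--calculus with respect to $\Lambda_{\vartheta_0}$ for all $\vartheta_0<\vartheta$.
\end{theorem}
\begin{proof}
Fix $\theta$ and regard $S$, $S_k$, $U$ as functions of $t$, where $\lambda=e^{t+i\theta}$. They are uniformly bounded, and so is $\partial_tU=U-2SU$. Constants below may depend on $K_0$, but not on $\theta$ or $k$. Note that $\sum e_k<\infty$.

The operator $B_k=(A-A_k)A_k^{-1}$ has norm at most $Ce_k$, and the resolvent identity gives $S-S_k=SB_k(S_k-1)$. Take points $t_0<\dots<t_n$ in $\overline{I_k}$ and write $\Delta_jF=F(t_j)-F(t_{j-1})$. Then
\begin{align*}
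\Delta_j(S-S_k)={}&(\Delta_jS)B_k(S_k(t_0)-1)+S(t_0)B_k\Delta_jS_k\\
&+\sum_{i\le j}(\Delta_jS)B_k\Delta_iS_k+\sum_{i<j}(\Delta_iS)B_k\Delta_jS_k .
\end{align*}
For unit vectors $x\in Z$ and $y\in Z^*$ put
$$
\alpha_k=\max_{|m_j|\le1}\Bigl\|\sum_jm_j(\Delta_jS_k)x\Bigr\|,\qquad
\beta_k=\max_{|m_j|\le1}\Bigl\|\sum_jm_j(\Delta_jS)^*y\Bigr\|.
$$
Lemma \ref{Triangle} yields, for $|m_j|\le1$,
\begin{equation}\label{Key}
\Bigl|\sum_jm_j\langle\Delta_j(S-S_k)x,y\rangle\Bigr|\le Ce_k\bigl(\log(2n)\alpha_k\beta_k+\alpha_k+\beta_k\bigr).
\end{equation}

\emph{The case $r<\infty$.} Divide $I_k$ into $n_k=\lceil|I_k|^3\rceil$ equal parts, with increments $\Delta_{kj}$. Then $\log(2n_k)\le C2^k$. For $k_0\le k_1\le k_2$ let
$$
K=\max_{|m_{kj}|\le1}\Bigl\|\sum_{k=k_1}^{k_2}\sum_jm_{kj}\Delta_{kj}S\Bigr\|<\infty .
$$
The space $Z$ has cotype $q_1$, and $Z^*$ has cotype $q_0'$. Apply the cotype inequalities to the vectors at which the maxima $\alpha_k$ and $\beta_k$, $k_1\le k\le k_2$, are attained. By ii) and the definition of $K$ this gives
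$$
\|(\alpha_k)\|_{\ell_{q_1}}\le CK_0,\qquad\|(\beta_k)\|_{\ell_{q_0'}}\le CK .
$$
Now sum \eqref{Key} over $k$. Since $1/r+1/q_1+1/q_0'=1$, H\"older's inequality shows that
$$
K\le C+CK\Bigl(\|(2^ke_k)_{k\ge k_1}\|_{\ell_r}+\sum_{k\ge k_1}e_k\Bigr).
$$
For a sufficiently large $k_1$ it follows that $K\le2C$ for all $k_2$.

If $|m|\le1$ is replaced by its mean on an interval of length $h$, the integral of $mU$ over that interval changes by $O(h^2)$. On our partition these errors add up to at most $C\sum_k|I_k|^2/n_k<\infty$. Hence $[U]_{[cN_{k_1},\infty)}\le C$, and Lemma \ref{Criterion} applies.

\emph{The case $r=\infty$.} Here $2^ke_k$ need not be small. By Kwapie\'n's theorem we may assume that $Z$ is a Hilbert space. Take $\theta=0$ and put
$$
Q(I)=\sup_{\|x\|=1}\|U(\cdot)x\|_{L_2(I,Z)} .
$$
By McIntosh's theorem \cite{McIntosh}, $-A$ has a bounded $H^\infty$--calculus for every angle larger than its angle of sectoriality, provided that $Q(\R)$ and the same quantity for $U^*$ are finite. All estimates below hold equally for the adjoints, so we consider only $Q$.

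Let $I$ have end points $\log\lambda_0<\log\lambda_1$ and length at least $1$, and put $\Delta_IS=S(\lambda_1)-S(\lambda_0)$. With $\lambda=e^t$, an identity between rational functions gives
$$
U(t)=\frac1{\lambda_1-\lambda_0}\Bigl(\frac{\lambda_0\lambda_1}{\lambda}S(t)^2+(\lambda_0+\lambda_1)U(t)+\lambda(S(t)-1)^2\Bigr)\Delta_IS .
$$
The functions $\lambda_0/\lambda$ and $\lambda/\lambda_1$ have norm at most $1$ in $L_2(I,dt)$. Therefore
\begin{equation}\label{Factor}
\|U(\cdot)x\|_{L_2(I,Z)}\le C(1+Q(I))\,\|(\Delta_IS)x\| .
\end{equation}

Next let $I\subset I_k$ be divided into $n$ intervals $I^1,\dots,I^n$ of length at least $1$, and let $K=\max_{|m_j|\le1}\|\sum m_j\Delta_{I^j}S\|$. By \eqref{Key} we have $K\le C+Ce_k\log(2n)K$. So there is $c_0>0$ such that $K\le2C$ whenever $e_k\log(2n)\le c_0$. Averaging over signs gives $\sum_j\|(\Delta_{I^j}S)x\|^2\le K^2\|x\|^2$, and \eqref{Factor} implies
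\begin{equation}\label{Recursion}
Q(I)\le C\bigl(1+\max_jQ(I^j)\bigr)\qquad\text{if }e_k\log(2n)\le c_0 .
\end{equation}
For $\nu\in\N$ and $n=\lfloor|I_k|^{1/\nu}\rfloor$ we have $e_k\log(2n)\le e_k+C2^ke_k/\nu$. Fix $\nu$ and $k_1$ such that this is at most $c_0$ for all $k\ge k_1$. After $\nu$ successive divisions of $I_k$ into $n$ equal parts we reach intervals with length between $1$ and $2^\nu$, on which $Q\le C2^{\nu/2}$. Applying \eqref{Recursion} $\nu$ times gives $\sup_{k\ge k_1}Q(I_k)<\infty$.

Finally, $\Delta_{I_k}S=\int_{I_k}V_0\,dt+O(e_k)$, so ii) gives $\sum_k\|(\Delta_{I_k}S)x\|^2\le C\|x\|^2$. By \eqref{Factor}, $Q$ is finite on $[cN_{k_1},\infty)$. It is finite on the remaining half-line because $U(t)=O(e^t)$.
\end{proof}

\section{Operator valued symbols, and pseudodifferential operators on $\R^d$}\label{Psi}

\noindent
In this section $Y$ is a Banach space. We write $D=-i\partial$ and $k_h=h^{-d}k(\cdot/h)$.

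\begin{lemma}\label{Scalar}
Let $m\in\Sch(\R^d)$ be scalar. On $L_p(\R^d,Y)$ the following quantities are dominated by a continuous seminorm of $m$:
\begin{enumerate}[i)]
\item the $\RR$-bound of $\{m(hD)\st h>0\}$, if $Y$ has the Stein property;
\item the semivariation $[\partial_tm(e^{-t}D)]_\R$, if $Y$ is of class $\HT$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Let $\Phi(x)=\prod_i(1-|x_i|)_+$ and $j\le j_0$. Translate the dyadic grid by a vector uniformly distributed in $[0,2^{j_0})^d$. The probability that $x$ and $y$ lie in the same cube of side $2^j$ is $\Phi(2^{-j}(x-y))$. So convolution with $\Phi_{2^j}$ is the average of the conditional expectations onto cubes of side $2^j$. For each fixed grid these expectations are $\RR$-bounded, by the Stein property on each cube of side $2^{j_0}$ and summation of $p$-th powers. The bound depends neither on the grid nor on $j_0$. Hence the convolutions with $\Phi_{2^j}$, $j\in\Z$, are $\RR$-bounded.

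Let $k$ be the convolution kernel of $m(D)$, and assume first that it is supported in $W=[-\frac12,\frac12]^d$. Choose a tensor product $g$ of compactly supported Lipschitz functions of one variable such that $g\Phi=1$ on $W$. Then $\hat g\in L_1$. For $\frac12\le h\le1$ we have
$$
k_h(x)=k_h(x)g(x)\Phi(x)=\int w^h(\eta)e^{i\eta x}\Phi(x)\,d\eta,\qquad
|w^h|\le C\|k\|_{C^{d+1}}\langle\cdot\rangle^{-d-1}*|\hat g| ,
$$
and consequently
$$
k_{2^jh}*v=\int w^h(\eta)\,e^{i2^{-j}\eta x}\,\bigl(\Phi_{2^j}*(e^{-i2^{-j}\eta\,\cdot}\,v)\bigr)\,d\eta .
$$
By Remark \ref{Facts} i) these operators have $\RR$-bound at most $C\|k\|_{C^{d+1}}$.

For general $k$ use a dyadic partition of unity to write $k=\sum_{l\ge0}k^{(l)}$, where $k^{(l)}$ is supported in $2^lW$ and vanishes on $2^{l-2}W$ for $l\ge1$. The functions $2^{ld}k^{(l)}(2^l\cdot)$ are supported in $W$, and the sum of their $C^{d+1}$-norms is dominated by a Schwartz seminorm. This proves i).

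ii) The symbol of $\partial_tm(e^{-t}D)$ is $\tilde m(e^{-t}\xi)$, where $\tilde m=-\xi\cdot\nabla m$ vanishes at $0$. Thus $\int_\R|\xi|^{|\beta|}|\partial_\xi^\beta(\tilde m(e^{-t}\xi))|\,dt$ is dominated by a seminorm of $m$, uniformly in $\xi$. Now apply Remark \ref{Facts} iii).
\end{proof}

Let $\B$ be the open unit ball of $\R^d$ and $\Theta$ a compact interval. We consider smooth symbols $\sigma:\B\times\Theta\times\R^d\to\L(Y)$ with
\begin{equation}\label{Symbol}
\|\partial_\theta^j\partial_\xi^\beta\sigma(y,\theta,\xi)\|\le C_\beta\langle\xi\rangle^{-1-|\beta|},\qquad j=0,1,\quad\beta\in\N_0^d .
\end{equation}
For $\rho>0$ and $v\in C_c^\infty(\B,Y)$ put
$$
\op_{\rho,\theta}(\sigma)v(x)=(2\pi)^{-d}\iint e^{i(x-y)\xi}\sigma(y,\theta,\xi/\rho)v(y)\,dy\,d\xi .
$$

\begin{proposition}\label{Families}
The following holds for these operators from $L_p(\B,Y)$ to $L_p(\R^d,Y)$. All bounds depend on $\sigma$ only through finitely many of the $C_\beta$.
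\begin{enumerate}[i)]
\item The kernel of $\op_{\rho,\theta}(\sigma)$ is dominated in norm by $g_{1/\rho}(x-y)$ for some $g\in L_1(\R^d)$. In particular, the operators are uniformly bounded.
\item If $Y$ has the Stein property, $\{\op_{\rho,\theta}(\sigma)\st\rho>0,\ \theta\in\Theta\}$ is $\RR$-bounded.
\item If $Y$ is of class $\HT$, then $\sup_\theta[\partial_t\op_{e^t,\theta}(\sigma)]_\R<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the Coifman--Meyer expansion into elementary symbols. Let $1=\sum_{l\ge0}\chi_l(\xi)$ be a dyadic partition of unity. The function $(\chi_l\sigma)(y,\theta,2^l\xi)$ is supported in $|\xi|\le2$, and its $\xi$-derivatives are $O(2^{-l})$. Expand it in a Fourier series on $(-\pi,\pi)^d$, and multiply by $\chi\in C_c^\infty((-\pi,\pi)^d)$ equal to $1$ for $|\xi|\le2$. With $m_n(\xi)=\chi(\xi)e^{in\xi}$ we obtain
$$
\op_{\rho,\theta}(\sigma)=\sum_{l\ge0}\sum_{n\in\Z^d}m_n(2^{-l}D/\rho)\,c_{ln}(\cdot,\theta),\qquad
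\|\partial_\theta^jc_{ln}(y,\theta)\|\le C_N2^{-l}\langle n\rangle^{-N},
$$
for $j=0,1$ and all $N$. The seminorms of $m_n$ grow polynomially in $n$. This gives i), and with Lemma \ref{Scalar} ii) it gives iii).

Write $c_{ln}(\cdot,\theta)$ as its value at the left end point of $\Theta$ plus an integral of $\partial_\theta c_{ln}$. The contraction principle shows that these multiplication operators, for $\theta\in\Theta$, have $\RR$-bound $O(2^{-l}\langle n\rangle^{-N})$. So ii) follows from Lemma \ref{Scalar} i).
\end{proof}

\section{Maximal regularity for elliptic operators with smooth coefficients}\label{Smooth}

\subsection*{Differential operators and function spaces}

Let $M$ be a manifold without boundary of dimension $d\ge1$, and let $E\to M$ be a smooth bundle whose fibre is a Banach space $X$. We assume \emph{bounded geometry} in the following sense. There is an at most countable atlas of diffeomorphisms $\kappa:O_\kappa\to\B$, with trivializations of $E$ over $O_\kappa$, such that
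\begin{itemize}
\item the sets $\kappa^{-1}(\frac12\B)$ cover $M$, and the number of $O_{\kappa'}$ meeting a given $O_\kappa$ is uniformly bounded;
\item the coordinate changes and the $\L(X)$-valued transition functions are uniformly bounded, as are their derivatives of each order.
\end{itemize}

Let $u_\kappa$ be the local representative of a section $u$. The space $W^k_p=W^k_p(M,E)$ is normed by the $\ell_p$-sum of the norms $\|u_\kappa\|_{W^k_p(\B,X)}$, and $L_p=W^0_p$. Choose a partition of unity $\varphi_\kappa$ with supports in $\kappa^{-1}(\frac34\B)$ and uniformly bounded derivatives, and choose $\psi\in C_c^\infty(\B)$ equal to $1$ on $\frac34\B$. Let $Y=\ell_p(X)$, indexed by the atlas, and put
$$
Ju=((\varphi_\kappa u)_\kappa)_\kappa,\qquad J'v=\sum_\kappa\kappa^*(\psi v_\kappa).
$$
These maps are bounded between $W^k_p$ and $W^k_p(\R^d,Y)$, and $J'J=1$. In particular, $C_c^\infty=C_c^\infty(M,E)$ is dense in $W^k_p$. Transposes act on the dual bundle $E^*$ and refer to the density $\sum\varphi_\kappa\kappa^*|dx|$.

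If $X$ is of class $\HT$, put $H^k_p=W^k_p$ and $H^{-k}_p=W^k_{p'}(M,E^*)^*$ for $k\in\N_0$. Through $J$ and $J'$ these spaces are retracts of the Bessel potential spaces $H^{\pm k}_p(\R^d,Y)$. They therefore extend to a complex interpolation scale $H^s_p$, $s\in\R$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$.

\begin{definition}
Let $A$ be a differential operator of order $\mu\ge1$ on $E$, with local expressions $\sum_{|\alpha|\le\mu}a_{\kappa,\alpha}(x)D^\alpha$ whose coefficients are bounded in $L_\infty(\B,\L(X))$ uniformly in $\kappa$. Let $a_\kappa(x,\xi)=\sum_{|\alpha|=\mu}a_{\kappa,\alpha}(x)\xi^\alpha$.
\begin{enumerate}[i)]
\item $A$ is \emph{smooth} if each derivative of the coefficients is bounded uniformly in $\kappa$.
\item $A$ \emph{has modulus $\omega$} if $\|a_{\kappa,\alpha}(x)-a_{\kappa,\alpha}(y)\|\le C\omega(|x-y|)$ for $|\alpha|=\mu$ and all $\kappa$.
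\item $A$ is \emph{parameter-elliptic with respect to $\Lambda_\vartheta$} if, for all $\kappa$ and $x$,
$$
\|(\lambda-a_\kappa(x,\xi))^{-1}\|\le C(|\lambda|+|\xi|^\mu)^{-1},\qquad(\xi,\lambda)\in(\R^d\times\Lambda_\vartheta)\setminus\{0\}.
$$
\end{enumerate}
\end{definition}

The leading coefficients are uniformly continuous, uniformly in $\kappa$, exactly when ii) holds for some $\omega$. Condition iii) persists if $\vartheta$ is slightly increased or the coefficients are slightly perturbed in the supremum norm. We collect the principal symbols into one diagonal symbol
$$
a(x,\xi)=\sum_{|\alpha|=\mu}a_\alpha(x)\xi^\alpha=\bigoplus_\kappa a_\kappa(x,\xi)\in\L(Y).
$$

\begin{remark}\label{ScattRem}
The setting of \cite[Section 5]{DK} is a special case. There $M$ is the interior of a compact manifold with boundary, which is covered by finitely many charts into the radial compactification of $\R^d$. In these charts the coordinate changes are classical symbols of order $1$. The transition functions, and the coefficients of scattering differential operators, are classical symbols of order $0$. After shrinking the charts, Euclidean balls of a fixed small radius centred on a fine lattice give an atlas as above, for which scattering operators are smooth.

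If the spectrum of the principal scattering symbol avoids $\Lambda_\vartheta$, then iii) holds by homogeneity and compactness. The scattering Sobolev spaces agree with $H^s_p$ for $s\in\N_0$, and hence for all $s$ by duality and interpolation.
\end{remark}

\begin{lemma}\label{Apriori}
Let $X$ be of class $\HT$, and let $A$ be parameter-elliptic with some modulus. Then
\begin{equation}\label{EllEst}
\|u\|_{W^\mu_p}\le C(\|Au\|_{L_p}+\|u\|_{L_p}),\qquad u\in W^\mu_p .
\end{equation}
\end{lemma}
\begin{proof}
For $y\in\B$ and $|\alpha|=\mu$, the function $\xi^\alpha a(y,\xi)^{-1}$ is smooth and homogeneous of degree $0$. By Remark \ref{Facts} i) and iii), $\|D^\alpha v\|_p\le C_y\|a(y,D)v\|_p$. Since the $a_\alpha$ are continuous in $\L(Y)$, we may replace $a(y,D)$ by $a(x,D)$ for $v$ supported near $y$. Apply this to $v=Ju$, using a finite partition of unity on the closure of $\frac34\B$. We get $\|u\|_{W^\mu_p}\le C(\|Au\|_{L_p}+\|u\|_{W^{\mu-1}_p})$, and the interpolation inequality for intermediate derivatives gives \eqref{EllEst}.
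\end{proof}

\subsection*{The parametrix}

We use Levi's parametrix. The dependence of the constants will matter in Section \ref{Rough}.

\begin{proposition}\label{Parametrix}
Let $0\le\vartheta<\vartheta'$, and let $A$ be parameter-elliptic with respect to $\Lambda_{\vartheta'}$. Assume that the leading coefficients $a_\alpha$ are smooth, with first derivatives bounded by $L\ge1$. The following holds with constants $C,C_0\ge1$ that depend on $A$ only through $\mu$, the ellipticity constant, and the supremum norms of the coefficients.
\begin{enumerate}[i)]
\item For $\lambda\in\Lambda_{\vartheta'}$ with $|\lambda|\ge1$ there are $P(\lambda),G(\lambda)\in\L(L_p)$ such that $P(\lambda)$ preserves $C_c^\infty$ and
$$
(\lambda-A)P(\lambda)=1+G(\lambda)\ \text{ on }C_c^\infty,\quad\|\lambda P(\lambda)\|\le C,\quad\|G(\lambda)\|\le C_0L|\lambda|^{-1/\mu}.
$$
\item Let $R_0\ge(2C_0L)^\mu$. Consider a realization of $A$ in $L_p$ whose domain contains $C_c^\infty$ and whose resolvent set contains $\{\lambda\in\Lambda_{\vartheta'}\st|\lambda|\ge R_0\}$. Then $\|S(\lambda)\|\le C$ on this set. If $X$ has the Stein property, then $\{S(\lambda)\st\lambda\in\Lambda_\vartheta,\ |\lambda|\ge2R_0\}$ has $\RR$-bound at most $C$. If $X$ is of class $\HT$, then $[U_\theta]_{[\log2R_0,\infty)}\le C$ for $|\theta|\le\vartheta$.
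\end{enumerate}
\end{proposition}
\begin{proof}
i) Write $\lambda=\rho^\mu e^{i\theta}$ and $b(y,\xi,\lambda)=(\lambda-a(y,\xi))^{-1}$. For $u\in C_c^\infty$ put $v=Ju$ and
$$
w(x)=(2\pi)^{-d}\iint e^{i(x-y)\xi}b(y,\xi,\lambda)v(y)\,dy\,d\xi,\qquad P(\lambda)u=J'w .
$$
The function $w$ is smooth and has finitely many nonzero components, so $P(\lambda)u\in C_c^\infty$. For $|\beta|<\mu$ the symbol $\xi^\beta b(y,\xi,e^{i\theta})$ satisfies \eqref{Symbol}. By homogeneity and Proposition \ref{Families} i), $\|D^\beta w\|_p\le C\rho^{|\beta|-\mu}\|v\|_p$. This bounds $\lambda P(\lambda)$. It also shows that $AJ'w$ differs from $J'a(x,D)w$ by at most $C\rho^{-1}\|u\|_{L_p}$.

On $\B$ write $a_\alpha(y)-a_\alpha(x)=\sum_j(x_j-y_j)c_{\alpha j}(x,y)$ with $\|c_{\alpha j}\|\le L$. Integration by parts in $\xi$ gives
$$
(\lambda-a(x,D))w(x)-v(x)=\sum_{|\alpha|=\mu}\sum_j\frac{i}{(2\pi)^{d}}\iint e^{i(x-y)\xi}c_{\alpha j}(x,y)\,\partial_{\xi_j}(\xi^\alpha b)\,v(y)\,dy\,d\xi .
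$$
The symbol $\partial_{\xi_j}(\xi^\alpha b)$ is homogeneous of degree $-1$ in $(\xi,\rho)$ and satisfies \eqref{Symbol} for $\rho=1$. By the kernel bound in Proposition \ref{Families} i), the right side has norm at most $CL\rho^{-1}\|v\|_p$ in $L_p(\B,Y)$. Since $J'v=u$, this proves i).

ii) By i) we have $\lambda P=S(1+G)$ with $\|G\|\le\frac12$. So $S$ is bounded, and $F=S-\lambda P=-SG$ satisfies $\|F(\lambda)\|\le C(R_0/|\lambda|)^{1/\mu}$. Moreover, $F$ is holomorphic because $S$ and $P$ are.

In the variable $\log\lambda$, cover the half-strip $[\log2R_0,\infty)+i[-\vartheta,\vartheta]$ by discs of a fixed radius, with bounded overlap, whose doubles stay in the domain of $F$. By Taylor expansion and the contraction principle, the $\RR$-bound of $F$ on such a disc is at most a constant times the supremum of $\|F\|$ on the double. The same bound holds for the derivative of $F$. These suprema have a bounded sum. Thus $F$ has $\RR$-bound at most $C$ on the half-strip, and total variation at most $C$ on each horizontal half-line in it.

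Finally, $\lambda P(\lambda)=J'\op_{\rho,\theta}(\sigma)J$ with $\sigma=e^{i\theta}b(y,\xi,e^{i\theta})$. Proposition \ref{Families} ii) and iii) give the required bounds for this term.
\end{proof}

\subsection*{Necessary conditions}

Let $F$ be an $X$-valued trigonometric polynomial on $\T^n$. The \emph{level} of a monomial $e^{i\nu\zeta}v$ is the largest $j$ with $\nu_j\ne0$, and is $0$ if $\nu=0$. The operator $\E_j$ retains exactly the monomials of level at most $j$.

Let $\varphi\neq0$ be a scalar test function on a Euclidean space. Let $l_1^N,\dots,l_n^N$ be linear forms on that space such that every nontrivial integer combination of them tends to infinity as $N\to\infty$. Put $F^N=\varphi\cdot F(l_1^N,\dots,l_n^N)$. Then
\begin{equation}\label{Weyl}
\|F^N\|_p\longrightarrow\|\varphi\|_p\,\|F\|_{L_p(\T^n,X)} .
\end{equation}
To see this, approximate $\|F\|_X^p$ uniformly by scalar trigonometric polynomials and use the Riemann--Lebesgue lemma.

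\begin{lemma}\label{Transfer}
Let $A$ be smooth and parameter-elliptic. Consider a realization in $L_p$ whose domain contains $C_c^\infty$ and for which $S(\lambda)$ exists and is bounded for large $\lambda>0$. In a fixed chart take $\varphi\in C_c^\infty(\B)$ and $l_j^N(x)=N^jx_1$, and put $\lambda_j=N^{(j+1/2)\mu}$. Then
$$
\|S(\lambda_j)F^N-(\E_jF)^N\|_{L_p}\to0,\qquad 0\le j\le n .
$$
\end{lemma}
\begin{proof}
A monomial of level $l$ gives a function $f=\varphi e^{i\xi x_1}v$ with $1+|\xi|\asymp N^l$. If $l\le j$, then $(S(\lambda_j)-1)f=(\lambda_j-A)^{-1}Af=O(N^{-\mu/2})$. If $l>j$, put $w=\xi^{-\mu}a_\kappa(x,\mathbf e_1)^{-1}f$, where $\mathbf e_1$ is the first unit vector. Then $Aw=f+O(N^{-1})$, and $S(\lambda_j)Aw=\lambda_j(S(\lambda_j)-1)w=O(N^{-\mu/2})$.
\end{proof}

\begin{lemma}\label{NecUMD}
Let $A$ be parameter-elliptic with some modulus. Each of the following implies that $X$ is of class $\HT$:
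\begin{enumerate}[i)]
\item for some $\gamma$, a realization of $A-\gamma$ in $L_p$ whose domain contains $C_c^\infty$ has maximal regularity;
\item $d\ge2$ and \eqref{EllEst} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\kappa$ and put $a^0(\xi)=a_\kappa(0,\xi)$. Let $K\subset\{1,\dots,n\}$, and let $F$ have mean zero. By Remark \ref{Facts} ii) it suffices to show that $F_K=\sum_{j\in K}(\E_j-\E_{j-1})F$ satisfies $\|F_K\|_p\le C\|F\|_p$.

i) Apply the maximal regularity estimate, with exponent $p$ in time, to $w(h^{-\mu}t,h^{-1}x)$ and let $h\to0$. After a translation in $t$ we get
$$
\|\partial_tw\|_p\le C\|(\partial_t-a^0(D))w\|_p,\qquad w\in C_c^\infty(\R^{1+d},X).
$$
Take $l_j^N=N^{j\mu}t$ for $j\in K$ and $l_j^N=N^jx_1$ otherwise. A monomial of level $j$ gives $f=\varphi(t,x)e^{i(\tau t+\xi x_1)}v$. If $j\in K$, then $|\tau|\asymp N^{j\mu}$ and $\xi=O(N^{j-1})$, and we put $w_f=(i\tau)^{-1}f$. If $j\notin K$, then $|\xi|\asymp N^j$ and $\tau=O(N^{(j-1)\mu})$, and we put $w_f=-\xi^{-\mu}a^0(\mathbf e_1)^{-1}f$. The sum $w$ of the $w_f$ satisfies
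$$
(\partial_t-a^0(D))w=F^N+o(1),\qquad\partial_tw=(F_K)^N+o(1)
$$
in $L_p$. The claim follows from \eqref{Weyl}.

ii) Scaling now gives $\|D_1^\mu w\|_p\le C\|a^0(D)w\|_p$ on $\R^d$. Take $l_j^N=N^jx_1$ for $j\in K$ and $l_j^N=N^jx_2$ otherwise. For $f=\varphi e^{i(\xi_1x_1+\xi_2x_2)}v$ put $w_f=\xi_1^{-\mu}a^0(\mathbf e_1)^{-1}f$ if the level is in $K$, and $w_f=\xi_2^{-\mu}a^0(\mathbf e_2)^{-1}f$ otherwise. Then $a^0(D)w=F^N+o(1)$ and $a^0(\mathbf e_1)D_1^\mu w=(F_K)^N+o(1)$, and we conclude as before.
\end{proof}

\subsection*{$\RR$-boundedness of resolvents}

For smooth $A$, let $A_p$ be the closed operator in $L_p$ with domain $\{u\in L_p\st Au\in L_p\}$, where $A$ acts on distributions.

\begin{theorem}\label{Main}
Let $X$ be any Banach space, and let $A$ be smooth and parameter-elliptic with respect to $\Lambda_\vartheta$. For sufficiently large $R$, the operator $\lambda-A_p$ is invertible for $\lambda\in\Lambda_\vartheta$ with $|\lambda|\ge R$, and the set
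\begin{equation}\label{ResSet}
\{\lambda(\lambda-A_p)^{-1}\st\lambda\in\Lambda_\vartheta,\ |\lambda|\ge R\}\subset\L(L_p)
\end{equation}
is bounded. Moreover:
\begin{enumerate}[i)]
\item The set \eqref{ResSet} is $\RR$-bounded if and only if $X$ has the Stein property.
\item $A_p$ admits a bounded $H^\infty$--calculus with respect to $\Lambda_\vartheta$ if and only if $X$ is of class $\HT$.
\item $A_p$ admits an $\RR$-bounded $H^\infty$--calculus with respect to $\Lambda_\vartheta$ if and only if $X$ is of class $\HT$ and has property $(\alpha)$.
\item For $\vartheta\ge\pi/2$, some shift $A_p-\gamma$ has maximal regularity if and only if $X$ is of class $\HT$.
\item If $X$ is of class $\HT$, then $\Dom(A_p)=W^\mu_p$. For $d\ge2$ the converse holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\vartheta<\vartheta_1<\vartheta_2$ such that $A$ is parameter-elliptic with respect to $\Lambda_{\vartheta_2}$, and let $\lambda\in\Lambda_{\vartheta_2}$ be large. By Proposition \ref{Parametrix} i), $1+G(\lambda)$ is invertible, so $(\lambda-A)C_c^\infty$ is dense in $L_p$. Since $A_p$ is closed, $(\lambda-A_p)P(\lambda)=1+G(\lambda)$ holds on all of $L_p$, and $\lambda-A_p$ is surjective.

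The transpose $A^t$ is again smooth and parameter-elliptic, so $(\lambda-A^t)C_c^\infty(M,E^*)$ is dense in $L_{p'}(M,E^*)$. An element of the kernel of $\lambda-A_p$ annihilates this set and is therefore zero. Thus $\lambda-A_p$ is invertible, and $C_c^\infty$ is a core for $A_p$. Proposition \ref{Parametrix} ii) shows that \eqref{ResSet} is bounded.

\emph{Sufficiency.} The same proposition gives the $\RR$-boundedness in i). Let now $X$ be of class $\HT$. For large $\gamma$ the resolvent set of $A_p-\gamma$ contains $\Lambda_{\vartheta_2}$. Proposition \ref{Parametrix} ii), applied to $A-\gamma$, verifies the hypotheses of Lemma \ref{Criterion} on $\Lambda_{\vartheta_1}$. This gives the calculus in ii). In a space with property $(\alpha)$, a bounded $H^\infty$--calculus is $\RR$-bounded for every larger angle \cite[Theorem 5.3]{KW}, which gives iii). Maximal regularity in iv) follows from i) and Remark \ref{Facts} iv). The equality in v) follows from \eqref{EllEst}, because $C_c^\infty$ is a core.

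\emph{Necessity.} Suppose that \eqref{ResSet} is $\RR$-bounded. Apply the defining inequality to operators $S(\lambda_j)$ and functions $F_i^N$, and let $N\to\infty$. By Lemma \ref{Transfer} and \eqref{Weyl}, the $\E_j$ are $\RR$-bounded uniformly in $n$. So $X$ has the Stein property.

Suppose next that $A_p$ admits a bounded $H^\infty$--calculus. Replacing $A$ by $A-\gamma$, we may take $\gamma=0$. The functions
$$
f(z)=\sum_{j=1}^n\pm\Bigl(\frac{\lambda_j}{\lambda_j+z}-\frac{\lambda_{j-1}}{\lambda_{j-1}+z}\Bigr)
$$
satisfy $|f(z)|\le\int_0^\infty|z||\lambda+z|^{-2}d\lambda\le C_\phi$ for $|\arg z|<\phi$, and $f(-A_p)=\sum\pm(S(\lambda_j)-S(\lambda_{j-1}))$. The same limit shows that the transforms $\sum\pm(\E_j-\E_{j-1})$ are uniformly bounded. So $X$ is of class $\HT$.

If the calculus is $\RR$-bounded, these transforms are $\RR$-bounded on $L_p(\T^n,X)$ uniformly in $n$. Applying this to $F_i=\sum_j(\operatorname{sgn}\sin\zeta_j)x_{ij}$, with signs depending on $i$ and $j$, gives property $(\alpha)$. Necessity in iv) and v) follows from Lemma \ref{NecUMD}; in v) the estimate \eqref{EllEst} holds by the closed graph theorem.
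\end{proof}

Outside the class $\HT$, an $\RR$-bounded resolvent does not imply maximal regularity \cite{LNVW}. If the fibre is one of the spaces constructed in \cite{vN2}, then by i) and iv) every smooth parabolic operator is an example of this.

\begin{corollary}\label{Scatt}
Let $X$ be of class $\HT$, and let $A$ be smooth and parameter-elliptic with respect to $\Lambda_\vartheta$. This includes the scattering operators whose principal scattering symbol has no spectrum in $\Lambda_\vartheta$. There is $R$ such that for all $s\in\R$ the following holds.

The operator $\lambda-A:H^{s+\mu}_p\to H^s_p$ is invertible for $\lambda\in\Lambda_\vartheta$ with $|\lambda|\ge R$, and the operators $\lambda(\lambda-A)^{-1}$ are $\RR$-bounded on $H^s_p$. The realization of $A$ in $H^s_p$ with domain $H^{s+\mu}_p$ admits a bounded $H^\infty$--calculus with respect to $\Lambda_\vartheta$. If $\vartheta\ge\pi/2$, a shift of it has maximal regularity.
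\end{corollary}
\begin{proof}
We claim that $u\in L_p$ and $(\lambda-A)u\in W^k_p$ imply $u\in W^{k+\mu}_p$. For $k=0$ this is Theorem \ref{Main} v). Assume it for $k$, and let $(\lambda-A)u\in W^{k+1}_p$. Split the atlas into finitely many classes of pairwise disjoint charts. For one class let $Qu=\sum_\kappa\kappa^*\partial_i(\varphi_\kappa u)_\kappa$. As $Q$ has scalar principal symbol, $[A,Q]$ has order at most $\mu$. Hence $(\lambda-A)Qu\in W^k_p$, and so $Qu\in W^{k+\mu}_p$. Letting $i$ and the class vary gives $u\in W^{k+1+\mu}_p$.

Choose $R$ as in Theorem \ref{Main} for both $A$ and $A^t$. By the claim, $\lambda-A:H_p^{s+\mu}\to H_p^s$ is invertible for $s\in\N_0$. By the claim for $A^t$ and duality, it is invertible for $s\in-\mu-\N_0$. The inverses are consistent, so interpolation gives invertibility for all $s$.

For large $\gamma$ and $j\in\Z$, the isomorphism $(\gamma-A)^j:H^{j\mu}_p\to L_p$ commutes with the resolvent. It carries the $\RR$-bound and the calculus to $H^{j\mu}_p$. Both pass to intermediate $s$ by complex interpolation; for $\RR$-bounds this uses that spaces of class $\HT$ are $K$-convex, see \cite{KS}. Remark \ref{Facts} iv) gives maximal regularity.
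\end{proof}

\section{Maximal regularity and $H^\infty$--calculus for continuous coefficients}\label{Rough}

\noindent
Let $A$ have modulus $\omega$. From now on its domain is $W^\mu_p$. For $\delta<\frac18$, let $a^\delta(x,\xi)$ be obtained by mollifying the leading coefficients at scale $\delta$. On $\frac78\B$ we have
\begin{equation}\label{Mollify}
\|a^\delta_\alpha-a_\alpha\|\le C\omega(\delta),\qquad\|\nabla a_\alpha^\delta\|\le C\omega(\delta)/\delta .
\end{equation}

\subsection*{Maximal regularity}

The sufficiency part of the next theorem is the counterpart, for bounded geometry, of the Euclidean result in \cite{DHP}.

\begin{theorem}\label{MRcont}
Let $A$ have some modulus.
\begin{enumerate}[i)]
\item If $X$ is of class $\HT$ and $A$ is parameter-elliptic with respect to $\Lambda_\vartheta$, then $\lambda-A:W^\mu_p\to L_p$ is invertible for large $\lambda\in\Lambda_\vartheta$, and for these $\lambda$ the operators $\lambda(\lambda-A)^{-1}$ are $\RR$-bounded on $L_p$.
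\item Some shift $A-\gamma$ has maximal regularity in $L_p$ if and only if $X$ is of class $\HT$ and $A$ is parameter-elliptic with respect to $\Lambda_{\pi/2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) The operator $A^\delta=J'a^\delta(x,D)J$ is smooth. Its coefficients are bounded uniformly in $\delta$, since no derivative falls on $a^\delta$, and its leading coefficients differ from those of $A$ by $O(\omega(\delta))$. For small $\delta$, Theorem \ref{Main} and Proposition \ref{Parametrix} show that $A^\delta_p$ has domain $W^\mu_p$, and that $\lambda(\lambda-A^\delta)^{-1}$ has $\RR$-bound at most $C_1$ for $\lambda\in\Lambda_\vartheta$, $|\lambda|\ge R_\delta$. Here $C_1$ is independent of $\delta$.

We have $\|(A-A^\delta)u\|_{L_p}\le C\omega(\delta)\|u\|_{W^\mu_p}+C\|u\|_{W^{\mu-1}_p}$. By \eqref{EllEst} and the interpolation inequality, for each $\eta>0$ there is a small $\delta$ with
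$$
\|(A-A^\delta)u\|_{L_p}\le\eta\|A^\delta u\|_{L_p}+C_\eta\|u\|_{L_p}.
$$
Applying this to random sums, we see that the operators $(A-A^\delta)(\lambda-A^\delta)^{-1}$, $|\lambda|\ge R\ge R_\delta$, have $\RR$-bound at most $\eta(C_1+1)+2C_\eta C_1/R$. This is less than $\frac12$ for small $\eta$ and large $R$. A Neumann series proves i).

ii) Sufficiency follows from i) and Remark \ref{Facts} iv). Conversely, maximal regularity gives $\|u\|_{W^\mu_p}+|\lambda|\|u\|_{L_p}\le C\|(\lambda+\gamma-A)u\|_{L_p}$ for $\Re\lambda\ge0$. In a chart $\kappa$, insert $u(x)=w((x-y)/h)$, replace $\lambda$ by $h^{-\mu}\lambda$, and let $h\to0$. This yields, uniformly in $\kappa$ and $y$,
$$
\sum_{|\alpha|=\mu}\|D^\alpha w\|_p+|\lambda|\|w\|_p\le C\|(\lambda-a_\kappa(y,D))w\|_p,\qquad w\in C_c^\infty(\R^d,X).
$$
Taking $w=\varphi(hx)e^{i\xi x}v$ and letting $h\to0$ gives $(|\xi|^\mu+|\lambda|)\|v\|\le C\|(\lambda-a_\kappa(y,\xi))v\|$. The operator $\lambda-a_\kappa(y,\xi)$ is invertible at $(\xi,\lambda)=(0,1)$. By the method of continuity it is invertible on the connected set $(\R^d\times\Lambda_{\pi/2})\setminus\{0\}$. So $A$ is parameter-elliptic, and Lemma \ref{NecUMD} shows that $X$ is of class $\HT$.
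\end{proof}

\subsection*{The sharp modulus for the $H^\infty$--calculus}

\begin{theorem}\label{Sharp}
Let $q_0$, $q_1$, $r$ be as in \eqref{Exponents}, let $q_0\le p\le q_1$, and let $0\le\vartheta<\pi$. For a modulus $\omega$ the following are equivalent:
\begin{enumerate}[i)]
\item The sequence $\bigl(2^k\,\omega(\exp(-2^{2^k}))\bigr)_{k\ge1}$ belongs to $\ell_r$.
\item For every bundle $E\to M$ of bounded geometry whose fibre is of class $\HT$ and has type $q_0$ and cotype $q_1$, every operator with modulus $\omega$ that is parameter-elliptic with respect to $\Lambda_\vartheta$ admits a bounded $H^\infty$--calculus in $L_p$ with respect to $\Lambda_\vartheta$.
\end{enumerate}
If \textup{i)} fails, there is a counterexample of second order on $M=\R$ that equals $d^2/dx^2$ outside a compact set and whose fibre has property $(\alpha)$.
\end{theorem}
\begin{proof}
Put $\delta_k=e^{-N_k}$ and $\omega_k=\omega(\delta_k)$.

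\smallskip
i) $\Rightarrow$ ii). We verify the hypotheses of Theorem \ref{Abstract} with $Z=L_p$ and $\Dom=W^\mu_p$. The space $Z$ has type $q_0$ and cotype $q_1$ because $q_0\le p\le q_1$. Choose $\vartheta<\vartheta_1<\vartheta_2$ such that $A$ is parameter-elliptic with respect to $\Lambda_{\vartheta_2}$. By Theorem \ref{MRcont} i) and \eqref{EllEst} we may assume, after a shift, that $(\lambda-A)^{-1}$ exists and is bounded in $\L(Z,\Dom)$ on $\Lambda_{\vartheta_2}$. The same then holds uniformly for all operators in a neighbourhood of $A$ in $\L(\Dom,Z)$. Define
$$
A_k=A+J'(a^{\delta_k}-a)(x,D)J,\qquad
A_{k,z}=A_{k-1}+\frac{z}{\omega_{k-1}}(A_k-A_{k-1}),\quad z\in\C .
$$
By \eqref{Mollify}, $\|A-A_k\|_{\L(\Dom,Z)}\le C\omega_k$. This is the first hypothesis of Theorem \ref{Abstract}.

Fix a small $z_0>0$ and a large $k_0$, and let $|z|\le z_0$ and $k\ge k_0$. The coefficients of $A_{k,z}$ differ from those of $A$ by $O(\omega_{k-1}+z_0)$. So these operators lie in the above neighbourhood and are uniformly parameter-elliptic with respect to $\Lambda_{\vartheta_2}$. The leading coefficients of $A_k$ are those of $J'a^{\delta_k}(x,D)J$. Hence the leading coefficients of $A_{k,z}$ are smooth, and by \eqref{Mollify} their first derivatives are bounded by $L=Ce^{N_k}$. For $k_0$ large we have $2(2C_0L)^\mu\le e^{2\mu N_k}$ and $\omega_{k-1}\le z_0/2$.

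Let $U_{k,z}$ be associated with $A_{k,z}$, and regard it as a function of $t$ on a ray with $|\theta|\le\vartheta_1$. Proposition \ref{Parametrix} ii) gives
$$
[U_{k,z}]_{[2\mu N_k,\infty)}\le C
$$
uniformly in $k$, $z$, and $\theta$. For bounded, compactly supported $m$, the integral $\int mU_{k,z}\,dt$ is holomorphic in $z$. The Schwarz lemma, applied at $z=\omega_{k-1}$, therefore yields
$$
[U_k-U_{k-1}]_{[2\mu N_k,\infty)}\le C\omega_{k-1}.
$$
With $c=2\mu$, the function $V_\theta$ of Theorem \ref{Abstract} equals
$$
1_{[cN_{k_0},\infty)}U_{k_0}+\sum_{k>k_0}1_{[cN_k,\infty)}(U_k-U_{k-1}).
$$
Its semivariation is at most $C+C\sum\omega_k<\infty$. Theorem \ref{Abstract}, applied on $\Lambda_{\vartheta_1}$, gives ii).

\smallskip
ii) $\Rightarrow$ i). Let $n_k=N_{k-1}$, let $H_k=\C^{n_k}$ with the Euclidean norm, and put
$$
X_0=\Bigl(\bigoplus_{k\ge1}H_k\Bigr)_{\ell_{q_0}},\qquad X_1=\Bigl(\bigoplus_{k\ge1}H_k\Bigr)_{\ell_{q_1}},\qquad X=X_0\oplus X_1 .
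$$
The space $X$ is of class $\HT$ and has type $q_0$, cotype $q_1$, and property $(\alpha)$. Put $\sigma_j=2\cdot4^j$, $\tau_l=4^l$, and $h_{jl}=(l-j-\frac12)^{-1}$. The Toeplitz matrix $(h_{jl})$ has a symbol of modulus $\pi$, so its finite sections have norm at most $\pi$. Fix a nonzero $\chi\in C_c^\infty(\R)$ with $\chi\ge0$, and define
$$
b_k(x)=\chi(x)\bigl(h_{jl}\,e^{i(\sigma_j-\tau_l)x}\bigr)_{j,l=1}^{n_k}\in\L(H_k).
$$
The exponentials act as diagonal unitary matrices on the left and right. Since $N_k=n_k^2$, it follows that
$$
\|b_k(x)\|\le C,\qquad\|b_k'(x)\|\le C4^{n_k}\le C2^{-k}/\delta_k .
$$
Let $c_k=\omega_k-\omega_{k+1}\ge0$ and $b(x)=\bigoplus_kc_kb_k(x):X_1\to X_0$. For $h=|x-y|$, the concavity of $\omega$ gives
$$
\|b(x)-b(y)\|\le C\sum_{\delta_k\le h}c_k+C\sum_{\delta_k>h}2^{-k}h\,\frac{\omega(\delta_k)}{\delta_k}\le C\omega(h).
$$
Thus the operator
$$
A=\begin{pmatrix}1&b(x)\\0&1\end{pmatrix}\frac{d^2}{dx^2}
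$$
on $L_p(\R,X)$ has modulus $\omega$. It is parameter-elliptic with respect to every $\Lambda_\vartheta$.

By ii), $\gamma-A$ is invertible and has a bounded calculus for some $\gamma$. Restricting to the first component shows that $\gamma>0$. The upper right entry of $(z-\gamma+A)^{-1}$ is $(z-\gamma-D^2)^{-1}bD^2(z-\gamma-D^2)^{-1}$. Let $T_f$ be the upper right entry of $f(\gamma-A)$; it is diagonal with respect to $k$. Choose a nonzero $\varphi\in\Sch(\R)$ with $\hat\varphi$ supported in $[-1,1]$, and consider the $H_k$-valued functions
$$
v_k=n_k^{-1/2}\varphi(x)\,(e^{i\tau_lx})_{l\le n_k},\qquad w_k=n_k^{-1/2}\varphi(x)\,(e^{i\sigma_jx})_{j\le n_k}.
$$
For $f$ with polynomial decay, the formulas of Plancherel and Cauchy give
\begin{equation}\label{Pairing}
\int(T_fv_k,w_k)_{H_k}dx=\sum_{j,l=1}^{n_k}\frac{h_{jl}}{4\pi^2n_k}\iint\overline{\hat\varphi(\xi)}\hat\chi(\xi-\eta)\hat\varphi(\eta)\,m(\xi+\sigma_j,\eta+\tau_l)\,d\xi\,d\eta,
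\end{equation}
where
$$
m(\xi,\eta)=\frac{\eta^2}{\xi^2-\eta^2}\bigl(f(\gamma+\xi^2)-f(\gamma+\eta^2)\bigr).
$$
If $|\xi-\sigma_j|\le1$ and $|\eta-\tau_l|\le1$, then one of $\xi/\eta$ and $\eta/\xi$ is at least $7/5$, and
$$
\frac{\eta^2}{\xi^2-\eta^2}=-1_{\{l>j\}}+O(4^{-|j-l|}).
$$
By the convergence lemma and dominated convergence, \eqref{Pairing} therefore extends to all bounded holomorphic $f$.

Take $f(z)=z^{i\pi/\log4}$, so that $f(\sigma_j^2)=-1$ and $f(\tau_l^2)=1$. For $\xi$ and $\eta$ as above,
$$
m(\xi,\eta)=2\cdot1_{\{l>j\}}+O(4^{-|j-l|}+4^{-j}+4^{-l}).
$$
The error terms contribute $O(1)$ to \eqref{Pairing}, whereas $n_k^{-1}\sum_{l>j}h_{jl}=\log n_k+O(1)$. Here \eqref{Pairing} has been written for the block $b_k$; the corresponding block of $b$ carries the additional factor $c_k$. Including this factor, we find for the operator $A$ that
$$
\int(T_fv_k,w_k)_{H_k}dx=c_k\Bigl(2\log n_k\int\chi|\varphi|^2dx+O(1)\Bigr).
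$$
For $k\ge k_1$, say, the real part is at least a positive constant times $2^kc_k$.

Let $(s_k)_{k\ge k_1}$ and $(t_k)_{k\ge k_1}$ be finitely supported and nonnegative. Test the bounded operator $T_f:L_p(\R,X_1)\to L_p(\R,X_0)$ on $(s_kv_k)_k$ against $(t_kw_k)_k\in L_{p'}(\R,X_0^*)$. Since $\|v_k(x)\|=\|w_k(x)\|=|\varphi(x)|$, we get
$$
\sum_k2^kc_ks_kt_k\le C\|s\|_{\ell_{q_1}}\|t\|_{\ell_{q_0'}} .
$$
Hence $(2^kc_k)\in\ell_r$. Finally, $2^k\omega_k=\sum_{l\ge k}2^{k-l}\,2^lc_l$, and Young's inequality gives i).
\end{proof}

\begin{corollary}
Let $\omega_\beta$ be a modulus that equals $(\log\log\frac1h)^{-\beta}$ for small $h$, where $\beta>0$.
\begin{enumerate}[i)]
\item All parameter-elliptic operators with modulus $\omega_\beta$ and fibres of class $\HT$ admit a bounded $H^\infty$--calculus in $L_p$ if and only if $\beta>1$.
\item All parameter-elliptic operators with modulus $\omega$ and Hilbert space fibres admit a bounded $H^\infty$--calculus in $L_2$ if and only if $\omega(h)=O(\omega_1(h))$ as $h\to0$.
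\item There is a parabolic operator of second order in $L_2(\R,\ell_2)$, with norm continuous coefficients that are constant outside a compact set, which has maximal regularity after a shift but admits no bounded $H^\infty$--calculus.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\omega_\beta$ the sequence in Theorem \ref{Sharp} i) is comparable to $2^{(1-\beta)k}$. Every space of class $\HT$ has some type $q_0>1$ and some cotype $q_1<\infty$ with $q_0\le p\le q_1$. This gives i). Assertion ii) is the case $r=\infty$, because $\log\log(1/\delta_k)=2^k\log2$ and $\omega$ is monotone. For iii), take the counterexample with $q_0=q_1=2$ and modulus $\omega_{1/2}$, and apply Theorem \ref{MRcont}.
\end{proof}

\end{document}
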